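\documentclass[onecolumn, 11pt]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ran}{\mathrm{Ran}\,}

\begin{document}

\title{A Short Proof of Binding at Threshold for Repelling Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Gridnev's theorem on eigenvalue absorption in many--particle systems with Coulomb and short--range forces. The theorem states that bound states approaching a threshold, at which the system breaks up into two clusters with charges of the same sign, stay localized and produce a bound state at that threshold. The proof rests on one energy estimate in the region where the distance between the clusters is of order $R$. It uses neither Green's functions nor a partition of unity, and it holds for arbitrary masses and statistics. It is also shown that the hypothesis on the exponential decay of the cluster states can be dropped. Negative atomic ions are treated as an application.
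\end{abstract}

\maketitle

\section{Introduction}

A two--electron atom keeps its ground state when the nuclear charge is lowered to the critical value \cite{hos}. Gridnev \cite{g06,g12} extended this to any system whose lowest threshold consists of two clusters that repel each other. His proof combines pointwise bounds on two--particle Green's functions \cite{gg}, a twofold IMS localization, a multipole estimate and a bound on the number of cluster states. We know of no other proof in this generality. For atoms there are proofs by energy estimates, due to Frank, Lieb and Seiringer \cite{fls}, to these authors with Bellazzini \cite{bfls}, and to Hundertmark, Jex and Lange \cite{hjl1,hjl2}. They divide the configuration space into regions adapted to a single attracting center, and they use the positivity of all remaining interactions. Below we prove the general theorem with one cutoff function for each pair of clusters.

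We work in the setting of \cite{g06}. The Hamiltonian of $N\geq 2$ particles with positions $x_i\in\mathbb{R}^3$ and fixed masses is
\begin{equation}\label{ham}
H(Z)=H_0+V(Z),\qquad V(Z)=\sum_{i<j}V_{ij}(Z;x_i-x_j),\qquad V_{ij}(Z;y)=U_{ij}(Z;y)+\frac{q_i(Z)q_j(Z)}{|y|},
\end{equation}
with real $U_{ij}$ and $q_i$. The center of mass is removed, and the relative coordinates $x\in\mathbb{R}^{3N-3}$ are scaled so that $H_0=-\Delta$. The particles may carry spin, and one of them may be infinitely heavy. The parameter runs over a set $\mathcal{Z}\subset\mathbb{R}^p$ formed by a sequence $Z_k$ and its limit $Z_{cr}$. Let $\mathcal{P}$ be the orthogonal projection on functions with the correct symmetry under the exchange of identical bosons or fermions, and let $E_{thr}(Z):=\inf\sigma_{ess}(H(Z)\mathcal{P})$. The spectrum of such a product is always taken on the range of the projection. We write $L^\infty_\infty$ for the bounded functions that vanish at infinity. The first four requirements are these.
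\begin{itemize}
\item[R1] For all $Z\in\mathcal{Z}$ one has $|q_i(Z)q_j(Z)|\leq q_0$ and $|U_{ij}(Z;y)|\leq \max(1,|y|)^{-\lambda}\,W(y)$, where $q_0>0$, $\lambda\in(\frac32,2)$ and $W\in L^2(\mathbb{R}^3)+L^\infty_\infty(\mathbb{R}^3)$ are fixed.
\item[R2] $\|[V(Z_k)-V(Z_{cr})]g\|\to0$ for every $g\in C_0^\infty(\mathbb{R}^{3N-3})$.
\item[R3] For each $k$ there is $\psi_k\in D(H_0)$ with $\|\psi_k\|=1$, $\mathcal{P}\psi_k=\psi_k$ and $H(Z_k)\psi_k=E(Z_k)\psi_k$, where $E(Z_k)<E_{thr}(Z_k)$.
\item[R4] Both $E(Z_k)$ and $E_{thr}(Z_k)$ converge to $E_{thr}(Z_{cr})$.
\end{itemize}

The index $a=1,\ldots,2^{N-1}-1$ enumerates the partitions into two non--empty clusters $\mathfrak{C}^a_1,\mathfrak{C}^a_2$. A \emph{cross pair} is a pair $(i,j)$ with $i\in\mathfrak{C}^a_1$ and $j\in\mathfrak{C}^a_2$. Let $\xi^a_i$ be the position of particle $i$ relative to the center of mass of its cluster, and put $|\xi_a|:=\sum_i|\xi^a_i|$. If $r_a$ is the vector joining the two centers of mass, then
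\begin{equation}\label{coord}
x_j-x_i=r_a+\xi^a_j-\xi^a_i\qquad\text{for every cross pair.}
\end{equation}
The Hamiltonian splits as
\begin{equation}\label{split}
H(Z)=H^a_{thr}(Z)+T_a+\sum_{\text{cross}}V_{ij}(Z;x_i-x_j),
\end{equation}
where $T_a\geq0$ is the kinetic energy in $r_a$ and $H^a_{thr}(Z)$ is the internal Hamiltonian of the two clusters. The product of the cluster charges is $Q^a(Z):=\sum_{\text{cross}}q_i(Z)q_j(Z)$. The symmetry projection for exchanges inside the clusters is denoted by $\mathcal{P}^a$, so that $\mathcal{P}^a\mathcal{P}=\mathcal{P}$. Operators acting in the internal variables, such as $H^a_{thr}$ and $\mathcal{P}^a$, also act on functions of $x=(\xi_a,r_a)$ for each fixed $r_a$.

The remaining requirements single out the partitions $a=1,\ldots,L$ that realize the threshold. They hold for all $Z\in\mathcal{Z}$, with constants $\epsilon,A,\beta>0$ independent of $Z$ and $a$.
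\begin{itemize}
\item[R5] $\inf\sigma(H^a_{thr}(Z)\mathcal{P}^a)=E_{thr}(Z)$ for $a\leq L$.
\item[R6] $\inf\sigma_{ess}(H^a_{thr}(Z)\mathcal{P}^a)\geq E_{thr}(Z)+2\epsilon$ for $a\leq L$, and $[H^a_{thr}(Z)-E_{thr}(Z)]\mathcal{P}^a\geq\epsilon\mathcal{P}^a$ for $a>L$.
\item[R7] $\|e^{\beta|\xi_a|}P^a_{thr}(Z)\|\leq A$ for $a\leq L$, where $P^a_{thr}(Z)$ is the spectral projection of $H^a_{thr}(Z)\mathcal{P}^a$ for the interval $(-\infty,E_{thr}(Z)+\epsilon]$.
\end{itemize}

The sequence $\psi_k$ is said \emph{not to spread} if $\lim_{R\to\infty}\limsup_k\int_{|x|>R}|\psi_k|^2dx=0$. The following is Theorem~1 of \cite{g06}, with a rate added in part (a).

\begin{theorem}\label{th:main}
Assume R1--R7, and let $Q^a(Z)>Q_0$ for all $a\leq L$ and $Z\in\mathcal{Z}$, where $Q_0>0$ is a constant. Then (a) the sequence $\psi_k$ does not spread, and in fact
\begin{equation}\label{tail}
\sup_k\int_{|x|>R}|\psi_k|^2\,dx\leq CR^{1-\lambda}\qquad(R>0);
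\end{equation}
(b) $H(Z_{cr})$ has a normalized eigenfunction $\phi=\mathcal{P}\phi$ with the eigenvalue $E_{thr}(Z_{cr})$.
\end{theorem}

The whole proof is contained in Secs.~\ref{sec:bound} and \ref{sec:proof}. It uses only $1<\lambda\leq2$. Sections~\ref{sec:r7} and \ref{sec:ions} are supplements, in which we remove R7 and treat atomic ions.

Let us say where the ideas come from. That a repulsion of order $1/R$ beats a localization error of order $1/R^2$ is the principle of \cite{fls,bfls}. Shells of geometrically growing size, and the connectivity argument in Sec.~\ref{sec:proof}, appear in the treatment of polarons in \cite{fls}. Applying a cutoff directly to an eigenfunction is the starting point of Agmon's method \cite{agmon}, which is used at threshold in \cite{hjl1,hjl2}. Splitting off the lowest cluster states by means of a gap is familiar from work on the finiteness of the discrete spectrum \cite{vz,sigal}, and is also used in \cite{g06,goto}. The simplification here comes from localizing in the smallest distance between the clusters and in nothing else. Each partition $a$ can then be treated on its own, and the triangle inequality controls Coulomb terms of both signs. We do not recover the sharper decay estimates for atoms in \cite{hjl1,hjl2}, nor the simultaneous loss of several electrons treated in \cite{bfls}.

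\section{Lower Bound on the Energy of Separated Clusters}\label{sec:bound}

We write $\mathcal{H}^1$ for the Sobolev space and read $(u,Hu)$ as a quadratic form on it. The letter $C$ stands for constants independent of $Z$, $k$, $a$ and $R$. We use Kato's standard estimate \cite[Sec.~X.2]{reed}: if $F\in L^2(\mathbb{R}^3)+L^\infty(\mathbb{R}^3)$, then $F(x_i-x_j)$ is $H_0$--bounded with relative bound zero, and for every $t>0$
\begin{equation}\label{kato}
\bigl(u,|F(x_i-x_j)|u\bigr)\leq t\|\nabla u\|^2+C_{F,t}\|u\|^2\qquad(u\in\mathcal{H}^1).
\end{equation}
In particular, $H(Z)$ is self--adjoint on $D(H_0)$ and has $C_0^\infty$ as a core.

Define the distance between the clusters by
\begin{equation}
d_a(x):=\min_{\text{cross}}|x_i-x_j| .
\end{equation}
This function is Lipschitz and invariant under permutations inside each cluster.

\begin{lemma}\label{lem:shell}
Under the conditions of Theorem~\ref{th:main} there is $R_0\geq1$ with the following property. For all $Z\in\mathcal{Z}$, all $a$, all $R\geq R_0$ and all $u=\mathcal{P}^au\in\mathcal{H}^1$ vanishing outside the shell $\{R\leq d_a\leq5R\}$,
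\begin{equation}\label{shell}
\bigl(u,[H(Z)-E_{thr}(Z)]u\bigr)\geq\frac{Q_0}{10R}\|u\|^2-CR^{-\lambda}\|u\|^2_{\mathcal{H}^1}.
\end{equation}
\end{lemma}

\begin{proof}
We suppress $Z$ and put
\begin{equation*}
h:=\bigl(u,[H^a_{thr}-E_{thr}]u\bigr),\qquad I:=\sum_{\text{cross}}\frac{q_iq_j}{|x_i-x_j|},\qquad q:=N^2q_0 .
\end{equation*}
On the shell every cross pair satisfies $|U_{ij}|\leq R^{-\lambda}W(x_i-x_j)$. By (\ref{kato}), the last term of (\ref{shell}) therefore accounts for the short--range cross terms in (\ref{split}). Since $T_a\geq0$, it remains to show that
\begin{equation}\label{goal}
h+(u,Iu)\geq\frac{Q_0}{10R}\|u\|^2 .
\end{equation}
For $a>L$ we have $h\geq\epsilon\|u\|^2$ by R6 and $I\geq-q/R$ on the shell. This gives (\ref{goal}) for large $R$.

Let $a\leq L$, and set $w_R:=\min(1,2|\xi_a|/R)$. By (\ref{coord}) each cross distance differs from $|r_a|$ by at most $|\xi_a|$, so it lies between $d_a$ and $d_a+2|\xi_a|$. On the shell this gives
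\begin{equation}\label{coul}
0\leq\frac1{d_a}-\frac1{|x_i-x_j|}\leq\frac{w_R}{R},\qquad\text{hence}\qquad I\geq\frac{Q^a}{d_a}-\frac{qw_R}{R}\geq\frac1R\Bigl(\frac{Q_0}5-qw_R\Bigr).
\end{equation}
To bound the mean value of $w_R$, write $u=Pu+(1-P)u$ with $P=P^a_{thr}$. By R5 and the definition of $P$ we have $h\geq\epsilon\|(1-P)u\|^2$. Since $w_R\leq e^{2\beta|\xi_a|}/(\beta R)$, R7 bounds $\|w_R^{1/2}P\|^2$ by $A^2/(\beta R)$, and so
\begin{equation}\label{delta}
\delta(R):=\sup_{Z\in\mathcal{Z},\,a\leq L}\bigl\|w_R^{1/2}P^a_{thr}(Z)\bigr\|^2\to0\qquad(R\to\infty).
\end{equation}
Using $w_R\leq1$ we get
\begin{equation*}
(u,w_Ru)\leq2\|w_R^{1/2}Pu\|^2+2\|(1-P)u\|^2\leq2\delta(R)\|u\|^2+2h/\epsilon .
\end{equation*}
Together with (\ref{coul}) this yields
\begin{equation*}
h+(u,Iu)\geq\Bigl(1-\frac{2q}{\epsilon R}\Bigr)h+\frac1R\Bigl(\frac{Q_0}5-2q\,\delta(R)\Bigr)\|u\|^2 .
\end{equation*}
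As $h\geq0$, (\ref{goal}) holds once $R\geq2q/\epsilon$ and $2q\,\delta(R)\leq Q_0/10$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) The energies $E(Z_k)$ are bounded by R4, and $|V_{ij}(Z;y)|\leq W(y)+q_0/|y|$. Hence (\ref{kato}) with small $t$ gives $\sup_k\|\psi_k\|_{\mathcal{H}^1}<\infty$.

Fix a Lipschitz function $\theta\colon\mathbb{R}\to[0,1]$ that equals $1$ on $[2,4]$ and vanishes outside $[1,5]$. For a partition $a$ and $R\geq R_0$ put
\begin{equation*}
f:=\theta(d_a/R),\qquad u:=f\psi_k .
\end{equation*}
Then $|\nabla f|\leq C/R$ and $\|u\|_{\mathcal{H}^1}\leq C$. Also $\mathcal{P}^au=u$, because $f$ commutes with $\mathcal{P}^a$. Take the real part of the scalar product of the Schr\"odinger equation with $f^2\psi_k$. Since $\mathrm{Re}\,\nabla(f^2\bar\psi_k)\cdot\nabla\psi_k=|\nabla u|^2-|\nabla f|^2|\psi_k|^2$, we obtain
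\begin{equation*}
\bigl(u,[H(Z_k)-E(Z_k)]u\bigr)=\int|\nabla f|^2|\psi_k|^2\,dx\leq CR^{-2}.
\end{equation*}
Because $E(Z_k)<E_{thr}(Z_k)$, Lemma~\ref{lem:shell} now gives
\begin{equation*}
\int_{2R\leq d_a\leq4R}|\psi_k|^2\,dx\leq\|u\|^2\leq CR\,(R^{-2}+R^{-\lambda})\leq CR^{1-\lambda}.
\end{equation*}
We apply this to $R,2R,4R,\ldots$ and sum the geometric series, which converges since $\lambda>1$. The result is
\begin{equation}\label{far}
\int_{d_a\geq2R}|\psi_k|^2\,dx\leq CR^{1-\lambda}\qquad(R\geq R_0).
\end{equation}

Join two particles by an edge if their distance is less than $2R$. If $d_a(x)<2R$ for every $a$, this graph is connected. All distances are then less than $2NR$, so $|x|\leq C_1R$ with $C_1$ depending only on $N$ and the masses. Thus the set $\{|x|>C_1R\}$ is covered by the finitely many sets $\{d_a\geq2R\}$, and (\ref{far}) proves (\ref{tail}) for large $R$. For the remaining $R$ it follows from $\|\psi_k\|=1$.

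(b) By Rellich's theorem, the $\mathcal{H}^1$--bounded sequence $\psi_k$ has a subsequence that converges in $L^2$ on every ball. By (\ref{tail}) this subsequence converges in $L^2(\mathbb{R}^{3N-3})$. Its limit $\phi$ satisfies $\|\phi\|=1$ and $\mathcal{P}\phi=\phi$. For $g\in C_0^\infty$, R2 and R4 give, along the subsequence,
\begin{equation*}
0=\bigl([H(Z_k)-E(Z_k)]g,\psi_k\bigr)\to\bigl([H(Z_{cr})-E_{thr}(Z_{cr})]g,\phi\bigr).
\end{equation*}
Since $C_0^\infty$ is a core for the self--adjoint operator $H(Z_{cr})$, it follows that $\phi\in D(H_0)$ and $H(Z_{cr})\phi=E_{thr}(Z_{cr})\phi$.
\end{proof}

\section{Removing the Requirement R7}\label{sec:r7}

The requirement R7 entered only through (\ref{delta}). That relation already follows from the other requirements.

\begin{theorem}\label{th:r7}
Theorem~\ref{th:main} remains true without R7.
\end{theorem}

\begin{proof}
Let $\|F\|_*:=\inf\{\|F_1\|_2+\|F_2\|_\infty : F=F_1+F_2\}$ be the norm of $L^2(\mathbb{R}^3)+L^\infty(\mathbb{R}^3)$, and let $D^k_{ij}:=V_{ij}(Z_k)-V_{ij}(Z_{cr})$. We first show that $\|D^k_{ij}\|_*\to0$. By R1,
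\begin{equation}\label{dtail}
\bigl\|\chi_{\{|y|\geq\rho\}}D^k_{ij}\bigr\|_*\leq C/\rho\qquad(\rho\geq1),
\end{equation}
where $\chi$ denotes the characteristic function. So it suffices to prove that $D^k_{ij}\to0$ in $L^2(\{|y|<\rho\})$ for each $\rho$. We do this for the pair $(1,2)$, the other pairs being alike. Use the coordinates $y_j=x_1-x_j$, $j\geq2$, fix a unit vector $e$, and for large $s$ consider the bounded set
\begin{equation*}
\Omega_s:=\{|y_2|<\rho,\ \ |y_j-jse|<1\ \text{ for }j\geq3\}.
\end{equation*}
By R2 the sum of all $D^k_{ij}(x_i-x_j)$ tends to zero in $L^2(\Omega_s)$. On $\Omega_s$ every pair other than $(1,2)$ is at distance at least $s-\rho-2$. By (\ref{dtail}) the terms of these pairs have $L^2(\Omega_s)$ norm at most $C_\rho/(s-\rho-2)$, with $C_\rho$ independent of $k$ and $s$. Hence $\limsup_k\|D^k_{12}\|_{L^2(|y|<\rho)}\leq C'_\rho/(s-\rho-2)$, and we let $s\to\infty$.

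Now fix $a\leq L$, and let $K(Z)$ be the restriction of $H^a_{thr}(Z)-E_{thr}(Z)$ to $\Ran\mathcal{P}^a$. It is non--negative by R5. For a pair inside a cluster, the Sobolev embedding $\mathcal{H}^2(\mathbb{R}^3)\subset L^\infty$ gives $\|D^k_{ij}[K(Z_{cr})+1]^{-1}\|\leq C\|D^k_{ij}\|_*$. By R4 and the resolvent identity, $K(Z_k)\to K(Z_{cr})$ in the norm resolvent sense.

Choose a continuous function $\varphi$ with compact support in $(-1,2\epsilon)$ that equals $1$ on $[0,\epsilon]$, and put $G(Z):=\varphi(K(Z))$. Then $G(Z_k)\to G(Z_{cr})$ in norm \cite[Theorem~VIII.20]{reed}, and each $G(Z)$ has finite rank by R6. Since $P^a_{thr}=GP^a_{thr}$,
\begin{equation*}
\|w_R^{1/2}P^a_{thr}(Z)\|\leq\|w_R^{1/2}G(Z)\| .
\end{equation*}
The operators $w_R^{1/2}$ have norm at most $1$ and tend strongly to zero. So the right side tends to zero for each $Z$, and it does so uniformly because $\{G(Z) : Z\in\mathcal{Z}\}$ is compact in norm. This is (\ref{delta}).
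\end{proof}

\section{Application to Atomic Ions}\label{sec:ions}

In this section $N\geq2$ is the number of electrons, and the nucleus is an additional, infinitely heavy particle of charge $Z$. Let $E_n(Z)$ be the bottom of the spectrum of
\begin{equation*}
H_n(Z)=\sum_{i=1}^n\Bigl(-\Delta_i-\frac Z{|x_i|}\Bigr)+\sum_{1\leq i<j\leq n}\frac1{|x_i-x_j|}
\end{equation*}
on antisymmetric functions, and let $E_0:=0$. Each $E_n$ is concave in $Z$, hence continuous. We use two classical results. By the HVZ theorem \cite[Sec.~XIII.5]{reed}, the essential spectrum of $H_n(Z)$ on these functions starts at $E_{n-1}(Z)$, so $E_n\leq E_{n-1}$. By Zhislin's theorem \cite{zhislin}, $E_n(Z)<E_{n-1}(Z)$ for $Z>n-1$.

We call $Z_{cr}$ \emph{critical} if $E_N(Z_{cr})=E_{N-1}(Z_{cr})$ while $E_N(Z_k)<E_{N-1}(Z_k)$ for some sequence $Z_k\to Z_{cr}$. The next statement is known \cite{g12,bfls}. Theorem~\ref{th:r7} yields it without any decay estimate for the states of the ion.

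\begin{theorem}\label{th:ions}
If $Z_{cr}\in(N-2,N-1)$ is critical, then $H_N(Z_{cr})$ has an antisymmetric eigenfunction with the eigenvalue $E_{N-1}(Z_{cr})$.
\end{theorem}

\begin{proof}
We may assume that $\mathcal{Z}$ lies in a compact interval $J\subset(N-2,N-1)$. Then R1 and R2 hold with $U_{ij}=0$. The HVZ theorem and continuity give R3 and R4 with $E=E_N$ and $E_{thr}=E_{N-1}$. By Zhislin's theorem, $2\epsilon:=\min_J(E_{N-2}-E_{N-1})$ is positive.

Let $a=1,\ldots,L=N$ be the partitions that detach one electron. For them $H^a_{thr}=H_{N-1}$, which gives R5 and the first part of R6. Moreover $Q^a=N-1-Z$ has a positive minimum on $J$. Every other partition detaches $m\geq2$ electrons, whose internal energy is non--negative. Hence $H^a_{thr}\geq E_{N-m}\geq E_{N-2}$ on $\Ran\mathcal{P}^a$, which is the second part of R6. Theorem~\ref{th:r7} applies.
\end{proof}

The interval in Theorem~\ref{th:ions} is the one given in \cite{g12}. The preprint \cite{g06} has $(N-1,N)$ instead, an interval that contains no critical charge by Zhislin's theorem.

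\begin{thebibliography}{99}

\bibitem{hos} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and B. Simon, J. Phys. A \textbf{16}, 1125 (1983).

\bibitem{g06} D. K. Gridnev, \emph{Bound states at threshold in systems with Coulomb repulsion}, arXiv:math-ph/0611075 (2006).

\bibitem{g12} D. K. Gridnev, J. Math. Phys. \textbf{53}, 102108 (2012); arXiv:1112.1234.

\bibitem{gg} D. K. Gridnev and M. E. Garcia, J. Phys. A \textbf{40}, 9003 (2007).

\bibitem{fls} R. L. Frank, E. H. Lieb and R. Seiringer, Commun. Math. Phys. \textbf{313}, 405 (2012); arXiv:1106.0729.

\bibitem{bfls} J. Bellazzini, R. L. Frank, E. H. Lieb and R. Seiringer, Rev. Math. Phys. \textbf{26}, 1350021 (2014); arXiv:1301.5370.

\bibitem{hjl1} D. Hundertmark, M. Jex and M. Lange, Arch. Ration. Mech. Anal. \textbf{250}, 67 (2026); arXiv:1908.04883.

\bibitem{hjl2} D. Hundertmark, M. Jex and M. Lange, \emph{Quantum systems at the brink. Existence and decay rates of bound states at thresholds; atoms}, arXiv:1908.05016 (2019).

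\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).

\bibitem{vz} S. A. Vugal'ter and G. M. Zhislin, Theor. Math. Phys. \textbf{32}, 602 (1977).

\bibitem{sigal} I. M. Sigal, Commun. Math. Phys. \textbf{85}, 309 (1982).

\bibitem{goto} Y. Goto, \emph{Asymptotics of ground states for helium-like and bosonic atoms in a two-cluster region}, arXiv:2609.08257 (2026).

\bibitem{reed} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I, II and IV (Academic Press, 1972, 1975, 1978).

\bibitem{zhislin} G. M. Zhislin, Trudy Moskov. Mat. Obshch. \textbf{9}, 81 (1960).

\end{thebibliography}

\end{document}
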